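\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ds}{\langle\nabla\rangle^{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large A short proof of global well-posedness and scattering}

\vskip 0.2cm

\textbf{\Large for the defocusing cubic NLS in $\R^3$}

\vskip 0.8cm

\begin{minipage}[c]{13cm}
\noindent\textbf{Abstract}: We give a short proof of Su's theorem that the defocusing cubic NLS on $\R^3$ is globally well-posed and scatters in $H^s$ for $s>49/74$. The proof covers the whole range $s>1/2$ recently reached by Su and Zhao \cite{SZ}, and it keeps their pairing of high-frequency mass with low-frequency energy. We replace the $I$-method by a descending induction on the energies of Fourier truncations, and the dyadic analysis of the energy increment by one Taylor expansion.
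\end{minipage}
\end{center}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=F(u):=|u|^2u, \qquad (t,x)\in\R\times\R^3,\\
u(0)=u_0\in H^s(\R^3),
\end{cases}
\end{equation}
whose critical regularity is $s=1/2$. Smooth solutions conserve the mass and the energy,
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\Big(\frac12|\nabla u|^2+\frac14|u|^4\Big)dx.
\]
For $s>1/2$ the problem is locally well-posed, and a solution continues as long as its $H^s$ norm stays bounded \cite{CW}. In $H^1$ the conservation laws therefore give global solutions, and these scatter \cite{GV}. For $s<1$ the energy may be infinite, but the same behavior has long been conjectured down to the critical regularity. We recall the main steps toward this conjecture.

Bourgain \cite{B} obtained global solutions for $s>11/13$ by splitting the data into low and high frequencies. Colliander, Keel, Staffilani, Takaoka and Tao reached $s>5/6$ with the $I$-method \cite{CKSTT1}. They then proved global well-posedness and scattering for $s>4/5$ with their interaction Morawetz inequality \cite{CKSTT2}.

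Dodson \cite{D1} lowered the threshold to $5/7$ by a linear-nonlinear decomposition. Su \cite{Su} combined that decomposition with the resonant correction of \cite{CKSTT3} and reached $49/74$. For radial data, Dodson \cite{D2} treated every $s>1/2$ using long-time Strichartz estimates. At the critical regularity, Kenig and Merle \cite{KM} showed that a solution which stays bounded in $\dot H^{1/2}$ scatters.

Recently Su and Zhao \cite{SZ} settled the case $s>1/2$ without symmetry. They bound the increment of $E(Iu)$ by $L^2_{t,x}$ norms of products of translated dyadic pieces of $u$. For separated frequencies, they estimate these products by pairing high-frequency mass with low-frequency energy across hyperplanes, using a band-limited weight and a logarithmic trace estimate. For comparable frequencies they use the interaction Morawetz inequality with forcing. A recurrence in the frequency threshold closes the argument. Interaction functionals across hyperplanes go back to Planchon and Vega \cite{PV}, and long-time estimates by induction on frequency to Dodson (see \cite{D2}).

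We take this mechanism from \cite{SZ}. Our contribution is to show that it needs very little around it. There are three simplifications.

\begin{enumerate}
\item We bound the energy of $P_{\le K}u$ by $K^\gamma$ for a fixed $\gamma<1$. For a smooth solution and very large $K$ this follows from conservation, and we descend in $K$ by induction. There is no $I$-operator, rescaling, modified local theory or continuity argument.
\item We estimate a single quantity, the product of the whole solution with its high-frequency tail. This removes all sums over low frequencies and leaves only one ratio of frequencies to consider. No linear or bilinear Strichartz estimate is needed for the energy bound.
\item One weighted energy identity, Lemma \ref{flux}, gives both the almost conservation law and the error bound in the interaction argument. Its proof is a Taylor expansion which handles the quartic and sextic terms together.
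\end{enumerate}

Related devices appear in Wang's two-dimensional work \cite{W}, where the modified energy contains $E(P_{\le N}u)$ and products with high-frequency tails are used. Both \cite{SZ} and \cite{W} exploit, as we do, the presence of two high-frequency factors in every error term.

We use no result from \cite{Su,SZ,W}. Besides elementary Fourier analysis, we quote only the local theory, the Strichartz and Kato--Ponce inequalities, and the interaction Morawetz inequality. We prove the following theorem, due to Su for $s>49/74$ and to Su and Zhao in general.

\begin{theorem}\label{main}
Let $s>1/2$; in particular, $s$ may be any number greater than $49/74$. Then \eqref{nls} is globally well-posed in $H^s(\R^3)$, and $\sup_t\|u(t)\|_{H^s}\le C(s,\|u_0\|_{H^s})$. Moreover, there exist $u_\pm\in H^s$ such that $\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\end{theorem}

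Section 2 fixes the notation and collects the tools. Section 3 recalls the local theory and reduces spacetime bounds to a bound in $H^\sigma$ for some $\sigma>1/2$. Section 4 proves the almost conservation law, and Section 5 deduces Theorem \ref{main}.

\section{Notations and Preliminaries}

We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Constants may depend on fixed exponents, but not on frequencies or on the solution. Spacetime norms are taken over $\R\times\R^3$ unless an interval is indicated. A function of $(t,x)$ is called \emph{smooth} if it lies in $C^1(\R;H^k)$ for every $k$. We put
\[
\langle f,g\rangle=\re\int f\bar g\,dx,\qquad f^y(t,x)=f(t,x+y),\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx.
\]
It is convenient to include the mass in the energy:
\[
e(f)=\frac12|f|^2+\frac12|\nabla f|^2+\frac14|f|^4,\qquad \cE(f)=\int e(f)\,dx=\frac12M(f)+E(f).
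\]

The letters $K,N,\lambda,\mu$ denote dyadic numbers. Fix a radial $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le K}$ have symbol $\chi(\xi/K)$, and let $P_K=P_{\le K}-P_{\le K/2}$. We write $u_{\le K}=P_{\le K}u$, $u_K=P_Ku$ and $u_{>K}=u-u_{\le K}$. The kernel of $\nabla^kP_{\le K}$ has $L^1$ norm $O(K^k)$. In particular $\cE(P_{\le K}f)\lesssim\cE(f)$.

The following shorthand is a variant of the multilinear notation of Tao \cite{T1}.

\begin{definition}
We write $g=\cO(f_1,\dots,f_k)$ if
\[
|g|\le\int|f_1^{y_1}|\cdots|f_k^{y_k}|\,d\nu(y_1,\dots,y_k)
\]
for a positive measure $\nu$ of mass $O(1)$ which does not depend on $(t,x)$.
\end{definition}

Such bounds can be added, multiplied and substituted into one another. They are preserved by convolution in $x$ with a kernel of $L^1$ norm $O(1)$. For example, $u_{\le K}=\cO(u)$, $u_{>K}=\cO(u)$ and $\Delta u_{\le K}=K^2\cO(u)$.

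If $v$ is smooth, $iv_t+\Delta v=G$ and $p=\im(\bar v\nabla v)$, then direct differentiation gives
\begin{align}
\partial_t|v|^2&=-2\,\mathrm{div}\,p+2\im(\bar vG),\label{mass}\\
\partial_tp_j&=-2\partial_k\re(\partial_j\bar v\,\partial_kv)+\tfrac12\partial_j\Delta|v|^2+\re(\bar G\,\partial_jv-\bar v\,\partial_jG),\label{mom}
\end{align}
where repeated indices are summed. These identities underlie the interaction Morawetz inequality, which we need in two forms.

\begin{lemma}\label{morawetz}
\emph{(a)} Every smooth solution of \eqref{nls} satisfies
\[
\|u\|_{L^4_{t,x}}^4\lesssim\|u\|_{L^\infty_tL^2_x}^2\|u\|_{L^\infty_t\dot H^{1/2}_x}^2.
\]
\emph{(b)} Let $v$ be smooth with $iv_t+\Delta v=G$. Put $X=\|v\|_{L^\infty_tL^2_x}$ and $Y=\|\nabla v\|_{L^\infty_tL^2_x}$. Then
\[
\|v\|_{L^4_{t,x}}^4\lesssim X^3Y+XY\|vG\|_{L^1_{t,x}}+X^2\big(\|G\nabla v\|_{L^1_{t,x}}+\|v\nabla G\|_{L^1_{t,x}}\big).
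\]
\end{lemma}

\begin{proof}
Part (a) is \cite[Corollary 2.3]{CKSTT2}. Part (b) is also standard (see \cite[Section 10]{CKSTT4}), and we recall the computation. Let $a(x)=|x|$ and
\[
Z(t)=\iint\nabla a(x-y)\cdot p(x)\,|v(y)|^2\,dx\,dy,
\]
so that $|Z|\le X^3Y$. By \eqref{mass}, \eqref{mom} and $-\Delta^2a=8\pi\delta$, the terms of $Z'$ without $G$ are
\[
4\pi\|v\|_{L^4_x}^4+2\iint\partial_j\partial_ka(x-y)\big[\re(\partial_j\bar v\,\partial_kv)(x)\,|v(y)|^2-p_j(x)p_k(y)\big]dx\,dy.
\]
The Hessian of $a$ is even and positive semidefinite, and $|\omega\cdot p|\le|v||\omega\cdot\nabla v|$ for $\omega\in\R^3$. Symmetrizing in $x$ and $y$ thus shows that the double integral is nonnegative. Bound the terms containing $G$ by using $|\nabla a|\le1$, and integrate in time.
\end{proof}

We also need a positive band-limited weight on $\R$. The function
\[
k(z)=\frac{z-\sin z}{z^3}=\frac12\int_0^1(1-\tau)^2\cos(\tau z)\,d\tau
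\]
is even, is comparable to $(1+|z|)^{-2}$, and has Fourier support in $[-1,1]$. Given $\mu\ge2$ and $z\in\R$, put
\[
\kappa(z)=\mu\,k(\mu z/8),\qquad \|f\|_{[z]}^2=\int_{\R^3}\kappa(x_1-z)|f(x)|^2\,dx.
\]

\begin{lemma}\label{weight}
If $f\in L^2(\R^3)$ has Fourier support in $|\xi|\le2\mu$, then
\begin{align}
\|\nabla f\|_{[z]}&\lesssim\mu\|f\|_{[z]},\label{bern}\\
|f(x)|^2&\lesssim\log\mu\,\big(\|f\|_{[x_1]}^2+\|\nabla f\|_{[x_1]}^2\big).\label{trace}
\end{align}
\end{lemma}

\begin{proof}
Since $\kappa(z)\sim\mu(1+\mu|z|)^{-2}$, we have $\|f^y\|_{[z]}\lesssim(1+\mu|y|)\|f\|_{[z]}$. Minkowski's inequality applied to $\nabla f=\nabla P_{\le2\mu}f$ gives \eqref{bern}.

Write $x=(x_1,x')$. The function $f$ is reproduced by convolution in $x_1$ with a kernel which is $O(\kappa)$. Hence
\[
|f(x)|^2\lesssim\int\kappa(x_1-z)|f(z,x')|^2\,dz.
\]
By Cauchy--Schwarz in the two-dimensional frequency variable,
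\[
|f(z,x')|^2\lesssim\|f(z,\cdot)\|_{H^1(\R^2)}^2\int_{|\xi'|\le2\mu}\frac{d\xi'}{1+|\xi'|^2}.
\]
The last integral is $O(\log\mu)$, and \eqref{trace} follows.
\end{proof}

\section{Local Existence}

The following facts are classical; see \cite{CW} and \cite[Chapter 3]{T2}.

\begin{lemma}\label{local}
Let $s>1/2$ and $u_0\in H^s$. Then \eqref{nls} has a unique maximal solution which lies in $C_tH^s_x\cap L^2_tW^{s,6}_x$ on compact time intervals. It is global if its $H^s$ norm stays bounded. On each compact subinterval $J$ of its lifespan, it depends continuously on $u_0$ in $C(J;H^s)$. If $u_0\in\bigcap_kH^k$, the solution is global and smooth, and it conserves $\cE$.
\end{lemma}

Call $(a,b)$ admissible if $2<a<\infty$ and $2/a+3/b=3/2$. For such a pair, the Strichartz inequality \cite[Chapter 2]{T2} says that a solution of $iv_t+\Delta v=G$ on an interval $J\ni t_0$ obeys
\begin{equation}\label{str}
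\|v\|_{L^\infty_tL^2_x(J)}+\|v\|_{L^a_tL^b_x(J)}\lesssim\|v(t_0)\|_{L^2}+\|G\|_{L^{a'}_tL^{b'}_x(J)}.
\end{equation}
The Kato--Ponce inequality \cite{GO} says that
\[
\|\Ds(fg)\|_{L^p}\lesssim\|\Ds f\|_{L^{p_1}}\|g\|_{L^{q_1}}+\|f\|_{L^{p_2}}\|\Ds g\|_{L^{q_2}}
\]
when $s>0$, $1/p=1/p_i+1/q_i$, and all the exponents lie in $(1,\infty)$. A standard argument combines them as follows.

\begin{lemma}\label{persist}
Let $s>1/2$ and $1/2<\sigma<1$. There is an admissible pair $(a,b)$, depending only on $\sigma$, such that every smooth solution with $\|u_0\|_{H^s}+\|u\|_{L^\infty_tH^\sigma_x}\le A$ satisfies
\[
\|u\|_{L^\infty_tH^s_x}+\|\Ds F(u)\|_{L^{a'}_tL^{b'}_x}\le C(s,\sigma,A).
\]
\end{lemma}

\begin{proof}
Lemma \ref{morawetz}(a) bounds $u$ in $L^4_{t,x}$, and Sobolev embedding bounds it in $L^\infty_tL^p_x$ with $p=6/(3-2\sigma)>3$. The value of $2/q+3/r$ is $5/4$ for the first space and less than $1$ for the second. By interpolation, $u$ is bounded in some $L^q_tL^r_x$ with $2/q+3/r=1$ and $4<q<\infty$.

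Put $1/a=1/2-1/q$ and $1/b=1/2-1/r$. This pair is admissible. The Kato--Ponce and H\"older inequalities give, on any interval $J$,
\begin{equation}\label{kp}
\|\Ds F(u)\|_{L^{a'}_tL^{b'}_x(J)}\lesssim\|u\|_{L^q_tL^r_x(J)}^2\|\Ds u\|_{L^a_tL^b_x(J)}.
\end{equation}
Divide $[-T,T]$ into at most $C(s,\sigma,A)$ intervals on which $\|u\|_{L^q_tL^r_x}$ is small. On each of them, \eqref{str} and \eqref{kp} bound $\Ds u$ in $L^\infty_tL^2_x\cap L^a_tL^b_x$ by a constant times the $H^s$ norm of $u$ at any one time. Iterate from $t=0$, use \eqref{kp} once more, and let $T\to\infty$.
\end{proof}

\section{Truncated energy and almost conservation law}

This section is devoted to the following statement.

\begin{theorem}[Almost conservation law]\label{almost}
For every $0<\gamma<1$ there is $N_0$ with the following property. Let $N\ge N_0$, and let $u$ be a smooth solution of \eqref{nls} such that
\begin{equation}\label{hyp}
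\cE(u_{\le K}(t))\le K^\gamma\qquad\text{for all }t\in\R\text{ and all }K>N.
\end{equation}
Then $|\cE(u_{\le N}(t))-\cE(u_{\le N}(0))|\le\frac12N^\gamma$ for all $t\in\R$.
\end{theorem}

Throughout the section we assume \eqref{hyp} and $N^\gamma\ge2$. Implicit constants depend only on $\gamma$. Section 4.1 introduces the bilinear quantity $B$, and Section 4.2 shows that it controls the energy increment. Sections 4.3 and 4.4 give a recurrence for $B$, from which the theorem follows.

\subsection{Basic estimates}

Put $E_K=\max(K,N)^\gamma$. Then $E_K\le K$ for $K\ge N^\gamma$, and
\begin{equation}\label{decay}
\frac{E_\lambda}{\lambda}\le\Big(\frac K\lambda\Big)^{1-\gamma}\frac{E_K}{K}\qquad(\lambda\ge K).
\end{equation}
For $K\le N$ we have $u_{\le K}=P_{\le K}u_{\le2N}$. So \eqref{hyp} and the Bernstein and Sobolev inequalities give, for all $K$ and $t$,
\begin{equation}\label{basic}
\cE(u_{\le K})\lesssim E_K,\qquad\|u_K\|_{L^2_x}^2\lesssim K^{-2}E_K,\qquad\|u_{\le K}\|_{L^\infty_x}^2\lesssim KE_K.
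\end{equation}
Adding the pieces $u_K$ with $K>N$ to $u_{\le N}$, we obtain
\begin{equation}\label{sigma}
\|u\|_{L^\infty_tH^\sigma_x}\lesssim N^{\gamma/2},\qquad\sigma:=\frac{3-\gamma}4\in\Big(\frac12,\,1-\frac\gamma2\Big).
\end{equation}

\begin{definition}
Set
\[
B(K)=\sup_{y\in\R^3}\|u\,u_{>K}^y\|_{L^2_{t,x}}^2,\qquad D(K)=K^{-2}E_K+B(K/16).
\]
\end{definition}

H\"older's inequality, Lemma \ref{morawetz}(a) and \eqref{sigma} give the crude bound
\begin{equation}\label{crude}
B(K)\lesssim\|u\|_{L^4_{t,x}}^4\lesssim N^{2\gamma}.
\end{equation}
By Cauchy--Schwarz and translation invariance,
\begin{equation}\label{rule}
g=\cO(u,u,u_{>K},u_{>K})\quad\Longrightarrow\quad\|g\|_{L^1_{t,x}}\lesssim B(K).
\end{equation}
For $\lambda>K$ we have $u_{>\lambda}=(1-P_{\le\lambda})u_{>K}=\cO(u_{>K})$. Consequently
\begin{equation}\label{mono}
B(\lambda)\lesssim B(K),\qquad D(\lambda)\lesssim D(K)\qquad(\lambda\ge K).
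\end{equation}

\begin{lemma}\label{forcing}
Let $Q,Q'$ be Fourier multipliers with symbols supported in $\lambda/2\le|\xi|\le2\lambda$ and kernels of $L^1$ norm $O(1)$. Then
\[
\|Qu\|_{L^\infty_tL^2_x}^2\lesssim\lambda^{-2}E_\lambda,\qquad\|Qu\cdot Q'F(u)\|_{L^1_{t,x}}\lesssim B(\lambda/16).
\]
\end{lemma}

\begin{proof}
The first bound follows from $Qu=Qu_{\le2\lambda}$ and \eqref{basic}. Let $l=u_{\le\lambda/16}$ and $h=u-l$. Both $l$ and $F(l)$ have frequencies at most $3\lambda/8$. Hence $Qu=Qh=\cO(h)$ and $Q'F(u)=Q'(F(u)-F(l))=\cO(u,u,h)$. Now apply \eqref{rule}.
\end{proof}

\subsection{Weighted energy identity}

\begin{lemma}\label{flux}
Let $\mu\ge N^\gamma$, and put
\[
w=u_{\le\mu},\qquad W=w-\Delta w+F(w),\qquad \mathbf j=\im(\overline W\,\nabla w).
\]
Let $\phi\in C^1(\R;L^\infty_x)$ be real and bounded, with spatial Fourier support in $|\xi|\le\mu/8$. Then
\[
\frac d{dt}\int\phi\,e(w)\,dx=\int\phi_t\,e(w)\,dx+\int\nabla\phi\cdot\mathbf j\,dx+r(t),
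\]
where
\[
\|r\|_{L^1_t}\lesssim\mu^2\|\phi\|_{L^\infty_{t,x}}B(\mu/16).
\]
\end{lemma}

\begin{proof}
Normalize $\|\phi\|_{L^\infty_{t,x}}=1$, so that $|\nabla\phi|\lesssim\mu$ by Bernstein's inequality. Write $P=P_{\le\mu}$ and $R=PF(u)-F(w)$. Then $w_t=iw-iW-iR$. Integration by parts gives
\[
\int\phi\,\partial_te(w)\,dx=\langle\Lambda(w),w_t\rangle,\qquad\Lambda(f):=\phi\,(f-\Delta f+F(f))-\nabla\phi\cdot\nabla f.
\]
We have $\langle\Lambda(w),iw\rangle=0$, since $e(w)$ is invariant under constant phase rotations. Also $\langle\phi W,iW\rangle=0$, so $\langle\Lambda(w),-iW\rangle=\int\nabla\phi\cdot\mathbf j\,dx$. This proves the identity, with $r=-\langle\Lambda(w),iR\rangle$.

To estimate $r$, let $l=u_{\le\mu/16}$ and $h=u-l$. Then $w=l+Ph$ and $PF(l)=F(l)$. By \eqref{basic} and $E_\mu\le\mu$ we have $|l|+|w|\lesssim\mu$. Thus $|F(l)|\lesssim\mu^2|l|$ and $|F(w)-F(l)|\lesssim\mu^2|Ph|$, and it follows that
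\[
\Lambda(l)=\mu^2\cO(u),\qquad\Lambda(w)-\Lambda(l)=\mu^2\cO(h).
\]
Next,
\[
R=P\big[F(l+h)-F(l)\big]-\big[F(l+Ph)-F(l)\big]=\cO(u,u,h).
\]
Expand both brackets to first order, using $F'(l)g=2|l|^2g+l^2\bar g$. This gives $R=R_1+R_2$, where
\[
R_1=P(F'(l)h)-F'(l)Ph,\qquad R_2=\cO(u,h,h).
\]
The function $\Lambda(l)$ has frequencies at most $\mu/2$, so $P\Lambda(l)=\Lambda(l)$. Therefore
\[
\langle\Lambda(l),iR_1\rangle=\langle\Lambda(l),iF'(l)(h-Ph)\rangle=0.
\]
Indeed, $h-Ph$ has frequencies at least $\mu$, while those of the other factors add up to at most $\mu/2+\mu/4$. We are left with
\[
-r=\langle\Lambda(l),iR_2\rangle+\langle\Lambda(w)-\Lambda(l),iR\rangle.
\]
Both integrands are $\mu^2\cO(u,u,h,h)$, and \eqref{rule} finishes the proof.
\end{proof}

\subsection{High-high estimate}

\begin{lemma}\label{hh}
For every $K$ we have $\|u_K\|_{L^4_{t,x}}^4+\|u_{>K}\|_{L^4_{t,x}}^4\lesssim K^{-1}E_KD(K)$.
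\end{lemma}

\begin{proof}
Apply Lemma \ref{morawetz}(b) with $v=u_\lambda$ and $G=P_\lambda F(u)$. Lemma \ref{forcing} applies to $P_\lambda$ and to $\lambda^{-1}\partial_jP_\lambda$, so
\[
\|u_\lambda\|_{L^4_{t,x}}^4\lesssim\lambda^{-3}E_\lambda^2+\lambda^{-1}E_\lambda B(\lambda/16)=\lambda^{-1}E_\lambda D(\lambda).
\]
Take fourth roots and sum over $\lambda\ge K$, using \eqref{decay} and \eqref{mono}.
\end{proof}

\subsection{Low-high estimate}

The next lemma is our version of the directional interaction estimate of \cite{SZ}. The idea is that a wave of frequency $\lambda$ travels much faster than the energy of $u_{\le c\lambda}$, and so crosses it only once.

\begin{lemma}\label{lh}
There is a dyadic constant $c<1$, depending only on $\gamma$, such that for $\mu=c\lambda\ge N^\gamma$,
\[
\sup_{y}\|u_{\le\mu}\,u_\lambda^y\|_{L^2_{t,x}}^2\lesssim\frac{E_\lambda\log\lambda}{\lambda}\,D(\mu).
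\]
\end{lemma}

\begin{proof}
Let $w=u_{\le\mu}$. By a smooth partition of unity, $u_\lambda^y$ is a sum of $O_c(1)$ functions $v=Qu$. Here $Q$ is as in Lemma \ref{forcing}, with kernel norm $O_c(1)$ uniformly in $y$, and its symbol is also supported in a ball $|\xi-\xi_0|\le\mu$ with $|\xi_0|\ge\lambda/2$. It suffices to estimate $wv$. After a rotation we may assume that $\xi_0=(|\xi_0|,0,0)$. Let $G=QF(u)$, so that $iv_t+\Delta v=G$.

With $\kappa$ as in Lemma \ref{weight}, put $\Theta(z)=\int_{-\infty}^z\kappa$ and
\[
\phi(t,x)=\int\Theta(z_1-x_1)|v(t,z)|^2\,dz,\qquad I(t)=\iint\kappa(z_1-x_1)|v(t,z)|^2e(w)(t,x)\,dz\,dx,
\]
where $z$ now ranges over $\R^3$. The function $\Theta$ is $O(1)$ and has Fourier support in $[-\mu/8,\mu/8]$. Hence Lemma \ref{flux} applies to $\phi$. We compare its two main terms with $I$. The constants $C$ below do not depend on $c$.

\emph{The term with $\phi_t$.} Let $f=e^{-iz\cdot\xi_0}v$, which has frequencies at most $\mu$. Then $\im(\bar v\,\partial_1v)=|\xi_0||v|^2+\im(\bar f\partial_1f)$. By \eqref{mass} and \eqref{bern},
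\begin{align*}
\phi_t(t,x)&=2\int\kappa(z_1-x_1)\im(\bar v\,\partial_1v)\,dz+2\int\Theta(z_1-x_1)\im(\bar vG)\,dz\\
&\ge(\lambda-C\mu)\|v\|_{[x_1]}^2-C\|vG\|_{L^1_x}.
\end{align*}
Multiplying by $e(w)$ and using \eqref{basic}, we get
\[
\int\phi_t\,e(w)\,dx\ge(\lambda-C\mu)I-CE_\mu\|vG\|_{L^1_x}.
\]

\emph{The term with $\nabla\phi$.} Since $|w|\lesssim\mu$, we have $|\mathbf j|\lesssim\mu\,e(w)+|\Delta w||\nabla w|$. Applying \eqref{bern} to the components of $\nabla w$ gives
\[
\int\kappa(z_1-x_1)|\mathbf j|\,dx\le C\mu\int\kappa(z_1-x_1)\,e(w)\,dx.
\]
As $|\nabla\phi(t,x)|=\int\kappa(z_1-x_1)|v|^2\,dz$, it follows that $\big|\int\nabla\phi\cdot\mathbf j\,dx\big|\le C\mu I$.

Now fix $c$ so small that the two terms $C\mu I$ add up to at most $\lambda I/2$. Then
\[
\frac\lambda2I\le\frac d{dt}\int\phi\,e(w)\,dx+CE_\mu\|vG\|_{L^1_x}+|r|.
\]
Lemma \ref{forcing} gives $0\le\phi\lesssim\lambda^{-2}E_\lambda$ and $\|vG\|_{L^1_{t,x}}\lesssim B(\lambda/16)$. Integrating over $[-T,T]$ and letting $T\to\infty$, we obtain
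\[
\lambda\int_\R I\,dt\lesssim\lambda^{-2}E_\lambda E_\mu+E_\mu B(\lambda/16)+\mu^2\lambda^{-2}E_\lambda B(\mu/16)\lesssim E_\lambda D(\mu).
\]
Finally, \eqref{trace} applied to $w$ gives $\|wv\|_{L^2_x}^2\lesssim I(t)\log\mu$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Suppose that $cK\ge N^\gamma$ and $\lambda>K$. Split $u=u_{\le c\lambda}+u_{>c\lambda}$. Lemmas \ref{lh} and \ref{hh}, with \eqref{mono}, give
\[
\|u\,u_\lambda^y\|_{L^2_{t,x}}^2\lesssim\|u_{\le c\lambda}u_\lambda^y\|_{L^2_{t,x}}^2+\|u_{>c\lambda}\|_{L^4_{t,x}}^2\|u_\lambda\|_{L^4_{t,x}}^2\lesssim\frac{E_\lambda\log\lambda}{\lambda}\,D(cK).
\]
Take square roots and sum over $\lambda>K$ using \eqref{decay}. This yields the recurrence
\begin{equation}\label{rec}
B(K)\lesssim\frac{E_K\log K}{K}\Big(\frac{E_K}{K^2}+B(cK/16)\Big).
\end{equation}

Fix an integer $m=m(\gamma)$ with $(m-1)(1-\gamma)\ge3$. Let $K_j=(c/16)^jN/16$ for $0\le j\le m$, and let $\varepsilon=N^{\gamma-1}\log N$. All the $K_j$ are comparable to $N$. For large $N$ we therefore have $cK_j\ge N^\gamma$, and \eqref{rec} gives
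\[
B(K_j)\lesssim\varepsilon\big(N^{\gamma-2}+B(K_{j+1})\big)\qquad(0\le j<m).
\]
Apply this $m$ times, and bound $B(K_m)$ by \eqref{crude}. By the choice of $m$,
\[
B(N/16)\lesssim\varepsilon N^{\gamma-2}+\varepsilon^mN^{2\gamma}\lesssim\varepsilon N^{\gamma-2}.
\]
Lemma \ref{flux} with $\phi=1$ and $\mu=N$ now shows that
\[
|\cE(u_{\le N}(t))-\cE(u_{\le N}(0))|\lesssim N^2B(N/16)\lesssim\varepsilon N^\gamma.
\]
Since $\varepsilon\to0$ as $N\to\infty$, the theorem follows.
\end{proof}

\section{Global well-posedness and scattering}

\begin{proof}[Proof of Theorem \ref{main}]
Since $s>1/2$, we can fix $\gamma$ with $\max(2-2s,0)<\gamma<1$.

Suppose first that $u_0\in\bigcap_kH^k$ and $\|u_0\|_{H^s}\le A$. The solution is then global and smooth. The inequalities $\|f\|_{L^4}^4\le\|f\|_{L^3}^2\|f\|_{L^6}^2\lesssim\|f\|_{H^{1/2}}^2\|f\|_{H^1}^2$ give
\[
\cE(P_{\le K}u_0)\lesssim(A^2+A^4)K^{\max(2-2s,0)}\qquad(K\ge1).
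\]
Hence there is a dyadic $N_1=N_1(s,A)\ge N_0$ such that $\cE(P_{\le K}u_0)\le\frac12K^\gamma$ for all $K\ge N_1$. We claim that
\begin{equation}\label{claim}
\sup_{t\in\R}\cE(u_{\le K}(t))\le K^\gamma\qquad\text{for all }K\ge N_1.
\end{equation}
The inequality holds for all sufficiently large $K$, because $\cE(u_{\le K}(t))\lesssim\cE(u(t))=\cE(u_0)$. If it holds for all $K>N$, where $N\ge N_1$, then Theorem \ref{almost} shows that it holds for $K=N$. Descending induction proves \eqref{claim}.

By \eqref{sigma} with $N=N_1$, we have $\|u\|_{L^\infty_tH^\sigma_x}\le C(s,A)$. Lemma \ref{persist} then gives
\begin{equation}\label{final}
\|u\|_{L^\infty_tH^s_x}+\|\Ds F(u)\|_{L^{a'}_tL^{b'}_x}\le C(s,A).
\end{equation}

Now let $u_0\in H^s$ be arbitrary, with maximal solution $u$, and put $A=\|u_0\|_{H^s}$. The solutions $u^{(n)}$ with data $P_{\le2^n}u_0$ all obey \eqref{final}. By Lemma \ref{local}, they converge to $u$ in $C(J;H^s)$ on each compact subinterval $J$ of the lifespan of $u$. Thus $\|u(t)\|_{H^s}\le C(s,A)$, and $u$ is global. Uniqueness and continuous dependence are part of Lemma \ref{local}.

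Since $H^s\subset L^3$, we also have $F(u^{(n)})\to F(u)$ in $C(J;L^1)$. By weak compactness, $u$ satisfies all of \eqref{final}. Finally, \eqref{str} gives, for $t'<t$,
\[
\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{H^s}\lesssim\|\Ds F(u)\|_{L^{a'}_tL^{b'}_x([t',t])}.
\]
The right side tends to zero as $t,t'\to+\infty$ or $t,t'\to-\infty$. Hence $e^{-it\Delta}u(t)$ has limits $u_\pm$ in $H^s$, which proves scattering.
\end{proof}

\end{document}
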